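\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\Asp}{\mathcal A^{\rm sp}}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\Pf}{Pf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Reidemeister torsion modulo squares]{Reidemeister torsion modulo squares and the multiplicity of non-acyclic $\SL_2$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

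\begin{document}

\begin{abstract}
We study the Reidemeister torsion $\tau$ on the $\SL_2\C$-character variety of an arbitrary compact oriented 3-manifold with toral boundary. We prove that the peripheral eigenvalues determine $\tau$ up to a square, through the identity $\{-1,\tau\}=\prod_i\{-m_i,-\ell_i\}$ in $K_2$. This gives the parity of the multiplicity of $\tau$ along every divisor, ideal points included, and accounts for the multiplicities two and one found by B\'enard, Tange, Tran and Ueki for twisted Whitehead links. We also show that the multiplicities on geometric components are unbounded, and that $L$-functions of universal deformations are squares when the boundary is residually acyclic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The divisor of the torsion function}
This paper concerns the orders of the zeros and poles of the Reidemeister torsion on character varieties. Let $M$ be a compact connected oriented 3-manifold whose boundary consists of tori $T_1,\dots,T_s$, with $s\ge0$. A representation $\rho\colon\pi_1M\to\SL_2\C$ is \emph{acyclic} if $H_*(M,\rho)=0$. Let $X$ be an irreducible component of the $\SL_2\C$-character variety $X(M)$ that contains an irreducible acyclic character. The Reidemeister torsion defines a non-zero rational function $\tau$ on $X$, the \emph{torsion function}, whose zeros record non-acyclic representations.

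Tange, Tran and Ueki \cite{TTU} discovered that for twist knots all these zeros are double. B\'enard, Tange, Tran and Ueki \cite[Theorems 1.1 and 1.7]{BTTU} then treated the Whitehead link and the odd-twisted Whitehead links $W_{2n-1}$. They found multiplicity two on the geometric component, and multiplicity one on the other components where $\tau\ne0$. For the double twist knots $J(2n,2l)$ they deduced that the multiplicity is at least two. These results rest on explicit equations for the character varieties. Our aim is to find the law behind them, for all $M$ and all $X$.

\subsection{The parity of the multiplicities}
For a prime divisor $C$ on the normalization of $X$, put
\[e_i(C)=\min_{\gamma\in\pi_1T_i}\ord_C(2-\Tr\gamma).\]
This non-negative integer is zero unless the peripheral group $\pi_1T_i$ is unipotent along $C$.

\begin{theorem}\label{thm:parity}
For all $M$, $X$ and $C$ as above,
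\[\ord_C\tau\equiv e_1(C)+\dots+e_s(C)\pmod 2.\]
In particular, the multiplicity of $\tau$ is even along every divisor on which no peripheral group is unipotent.
\end{theorem}

Both the even and the odd multiplicities of $W_{2n-1}$ are instances of this formula (Subsection \ref{ss:TW}). For a class of knots containing all the double twist knots, it takes the following form.

\begin{corollary}\label{cor:2bridge}
If $M$ is the exterior of a two-bridge knot, then every zero of $\tau$ on the normalization of $X$ has even multiplicity.
\end{corollary}

Theorem \ref{thm:parity} gives a parity, whereas \cite{BTTU} gives the exact value two for one family. That exact value does not extend to hyperbolic manifolds in general.

\begin{proposition}\label{prop:large}
For every odd $d\geq1$, the Whitehead link exterior has a two-cusped cover of degree $d$ whose torsion function has a zero divisor of multiplicity at least $d+1$ on the normalization of a geometric component.
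\end{proposition}

\subsection{The torsion modulo squares}
Theorem \ref{thm:parity} is a local consequence of the following identity, which is our main result. We write $\{a,b\}$ for the Steinberg symbol.

\begin{theorem}\label{thm:main}
Let $F$ be a field containing $\C$, and let $\rho\colon\pi_1M\to\SL_2F$ be acyclic, with torsion $\tau\in F^*$. Suppose that each $\rho(\pi_1T_i)$ has a common eigenvector in $F^2$, and let $m_i,\ell_i$ be the eigenvalues on this vector of a positively oriented basis of $\pi_1T_i$. Then
\[\{-1,\tau\}=\prod_{i=1}^s\{-m_i,-\ell_i\}\qquad\text{in }K_2(F).\]
This identity determines the class of $\tau$ in $F^*/F^{*2}$.
\end{theorem}

For example, if $X$ is a curve and $s=1$, the theorem applies to the tautological representation over $F=\C(X)(m,\ell)$. The square class of the torsion function in $F$ thus depends only on the map to the curve of the $A$-polynomial.

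Two earlier results are close to Theorem \ref{thm:main}. Cooper, Culler, Gillet, Long and Shalen \cite{CCGLS} showed that $\{m,\ell\}$ has order at most two; the theorem identifies this element. Abdurrahman and Venkatesh \cite{AV} computed the square class of the torsion of a symplectic local system on a \emph{closed} 3-manifold, in terms of an \'etale Chern class. We derive the case $s=0$ from their theorem, and we borrow their idea of treating the square class by bordism. Our contribution is the boundary term. In the arithmetic setting, they suggest in their introduction that ramified places should contribute local correction factors. Under the analogy between knots and primes, the symbols $\{-m_i,-\ell_i\}$ play this role.

\subsection{Ideal points}
Suppose that $s=1$ and that $X$ is a curve. Let $P$ be an ideal point of its smooth projective model at which some peripheral trace has a pole. Exactly one slope then has finite trace at $P$. Let $\xi^{\pm1}$ be the limiting eigenvalues of this slope, and let $\nu>0$ be the smallest order of a pole of a peripheral trace at $P$. By \cite{CCGLS}, $\xi$ is a root of unity, and the $K_2$ argument given there yields $\xi^{2\nu}=1$. The torsion decides the sign of $\xi^\nu$.

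\begin{theorem}\label{thm:ideal}
In this situation, $(-\xi)^\nu=(-1)^{\ord_P\tau}$.
\end{theorem}

B\'enard \cite{Ben} proved that $\tau$ has a pole at $P$ when $\xi=1$, assuming that the detected surface consists of parallel free copies and has non-trivial residual representation. Theorem \ref{thm:ideal} needs no assumption on the surface. It shows that $\tau$ has a zero or pole of odd order, and so is non-constant, whenever $(-\xi)^\nu=-1$.

\subsection{$L$-functions}
For a representation $\rho$ over a local ring $R$, such as a universal deformation, the \emph{$L$-function} $L_\rho$ is the order of the module $H_1(M,\rho)$, defined up to a unit \cite{KMTT}. It is a square for twist knots \cite{TTU}. For $W_{2n-1}$, vanishing to order two at smooth points is the subject of \cite[Theorem 1.10]{BTTU}, and the last remark of that paper asks for a square root in the case of the Whitehead link.

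\begin{theorem}\label{thm:L}
Let $R$ be a commutative local ring in which $2$ is invertible, and let $\rho\colon\pi_1M\to\SL_2R$ have irreducible reduction $\ol\rho$. Suppose that each $\pi_1T_i$ contains an element $\gamma$ with $\Tr\ol\rho(\gamma)\ne2$. Then $H_1(M,\rho)$ is the cokernel of an alternating matrix $A$ of size $\dim H_1(M,\ol\rho)$, with entries in the maximal ideal. Hence
\[L_\rho\doteq\Pf(A)^2.\]
\end{theorem}

Here $\doteq$ is equality up to a unit, and $\Pf(A)=0$ if the size is odd. No smoothness of $R$ is needed. The proof is elementary and independent of Theorem \ref{thm:main}. It is a form of the classical argument with skew-symmetric linking pairings. For closed manifolds, related parity statements appear in \cite{AV} and in work of Sawin and Wood \cite[Theorem 1.1]{SW}.

\subsection*{Organization of the paper}
Section \ref{sec:pre} collects the background and treats closed manifolds. Section \ref{sec:main} proves Theorem \ref{thm:main}. Section \ref{sec:mult} deduces Theorems \ref{thm:parity} and \ref{thm:ideal} and Corollary \ref{cor:2bridge}. Section \ref{sec:L} proves Theorem \ref{thm:L}. Section \ref{sec:W} returns to the Whitehead links and proves Proposition \ref{prop:large}.

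\section{Preliminaries}\label{sec:pre}
We recall the torsion and its square class (Subsections \ref{ss:tor} and \ref{ss:RT}) and the facts on $K_2$ that we use (Subsection \ref{ss:K2}). Subsection \ref{ss:closed} draws a consequence from \cite{AV}. Throughout, $F$ is a field containing $\C$, and $G=\SL_2F$ is regarded as a discrete group. Since $-1$ is a square in $F$, signs play no role in square classes.

\subsection{Reidemeister torsion}\label{ss:tor}
We refer to \cite{Tur} for torsion. We normalize it so that, for a complex over a discrete valuation ring that is acyclic over the fraction field, its valuation is $\sum_j(-1)^{j+1}\operatorname{length}H_j$.

Let $\Sigma$ be a finite CW complex and $\rho$ a local system on $\Sigma\times S^1$, with holonomy $g\in G$ along $S^1$. Suppose that $\det(1-g)=2-\Tr g$ is non-zero. Filtering by the cells of $\Sigma$ shows that $\rho$ is acyclic and that
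\begin{equation}\label{eq:product}
\tau(\Sigma\times S^1,\rho)=(2-\Tr g)^{-\chi(\Sigma)}.
\end{equation}

\begin{lemma}\label{lem:torus}
An $\SL_2$-local system over a field on a torus is acyclic if and only if some holonomy has trace different from $2$. Its torsion is then $1$. If $M$ is acyclic, then so is $\partial M$.
\end{lemma}

\begin{proof}
If both elements of a basis of the fundamental group have trace $2$, they are commuting unipotents. Then all traces are $2$ and there is an invariant vector. Otherwise the argument for \eqref{eq:product} applies with $\Sigma=S^1$. Finally, the local system is self-dual, so $H_*(M)=0$ implies $H_*(M,\partial M)=0$, and hence $H_*(\partial M)=0$.
\end{proof}

Let $X$ be as in the introduction. The trace functions form an absolutely irreducible character with values in $\C(X)$. Over any extension of $\C(X)$ with trivial Brauer group, it is the character of a representation, called \emph{tautological} \cite[Proposition 3.4]{Mar}. This representation is acyclic and its torsion is the function $\tau$; see \cite[Subsection 2.4]{BTTU}.

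\subsection{The square class}\label{ss:RT}
Let $N$ be a compact oriented 3-manifold, possibly disconnected, with a $G$-local system. Suppose that $\partial N$ is a union of acyclic tori. Then $H_*(N)=H_*(N,\partial N)$, so the intersection pairings $H_j(N)\times H_{3-j}(N)\to F$ are perfect. Choose bases of $H_0$ and $H_1$, and give $H_3$ and $H_2$ the dual bases. Another choice multiplies the torsion by a square. We obtain a class
\[\RT(N)\in F^*/F^{*2},\]
which for closed $N$ is, up to sign, the square class studied in \cite{AV}.

If $N$ is acyclic, $\RT(N)$ is the class of its torsion. It is unchanged by reversing the orientation, and it commutes with field extensions. If $N$ is obtained by gluing $N_1$ to $N_2$ along acyclic tori, then
\begin{equation}\label{eq:glue}
\RT(N)=\RT(N_1)\RT(N_2).
\end{equation}
Indeed, $H_*(N)=H_*(N_1)\oplus H_*(N_2)$ is an orthogonal decomposition for the intersection pairing, and the tori have torsion $1$. So \eqref{eq:glue} is the Mayer--Vietoris formula for torsion.

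\subsection{Symbols}\label{ss:K2}
We write $K_2(F)$ multiplicatively and put $D(a)=\operatorname{diag}(a,a^{-1})$. Two commuting elements $g,h\in G$ define an oriented torus $[g,h]$ with a local system, and hence a class in $H_2(G)=H_2(G,\Z)$. We use the following known facts.

\smallskip\noindent(K1) \cite[\S11]{Mil} The group $K_2(F)$ is the quotient of $F^*\otimes F^*$ by the elements $a\otimes(1-a)$. One has $\{a,b\}=\{b,a\}^{-1}$, $\{a,-a\}=1$ and $\{a,a\}=\{-1,a\}$. A discrete valuation $v$ defines the \emph{tame symbol} $\partial$, which sends $\{a,b\}$ to the residue of $(-1)^{v(a)v(b)}a^{v(b)}b^{-v(a)}$. It is trivial on the image of $K_2$ of the valuation ring.

\smallskip\noindent(K2) \cite[Theorems 1.8 and 3.5]{Sus} Every element of $K_2(F)$ of order at most two has the form $\{-1,a\}$. Since $F\supset\C$, one has $\{-1,a\}=1$ only if $a$ is a square.

\smallskip\noindent(K3) Stabilization gives a map $H_2(G)\to H_2(\SL F)=K_2(F)$, which sends the class of $[D(a),D(b)]$ to $\{a,b\}^2$ \cite[\S8]{Mil}. It is surjective, and its kernel is the cube $I^3(F)$ of the fundamental ideal of the Witt ring \cite[\S6]{Sus}.

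\smallskip\noindent(K4) The class of $[D(a),D(1-a)]$ in $H_2(G)$ is zero. Indeed, the class of $[D(a),D(b)]$ is the commutator of lifts to the universal central extension of $G$. This commutator is $c(a,b)c(b,a)^{-1}$, where Steinberg's cocycle $c$ satisfies $c(a,1-a)=1$ \cite[\S\S6--7]{Ste}.

\subsection{Closed manifolds}\label{ss:closed}
Let $R$ be a ring containing $1/2$, let $N$ be a closed connected oriented 3-manifold, and let $\rho\colon\pi_1N\to\SL_2R$. The equivariant \'etale Chern class of $\rho$ is an element $c_2\in H^4_{\pi_1N}(\operatorname{Spec}R,\Z/2)$. Its slant product with the fundamental class of $N$ is a class $c(\rho)\in H^1_{\text{\'et}}(\operatorname{Spec}R,\Z/2)$, natural in $R$. When $R$ is a field, this group is $R^*/R^{*2}$, and \cite[Theorem 2.1]{AV} states that
\begin{equation}\label{eq:AV}
\RT(N)=\pm c(\rho).
\end{equation}

\begin{proposition}\label{prop:closed}
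If $N$ is closed and $F\supset\C$, then $\RT(N)=1$ for every $G$-local system on $N$.
\end{proposition}

\begin{proof}
We may assume $N$ connected. The representation $\rho$ is defined over a finitely generated $\C$-subalgebra $R\subset F$. After localizing, $U=\operatorname{Spec}R$ is smooth. By \eqref{eq:AV} and naturality, it suffices to show that $c(\rho)$ vanishes in $H^1(U(\C),\Z/2)$.

The family of representations $\rho_u$, $u\in U(\C)$, defines a vector bundle $E$ of rank two on $N\times U(\C)$. The comparison between \'etale and singular cohomology identifies the equivariant Chern class with the reduction of $c_2(E)$ modulo $2$ \cite[\S3]{Gro}. So the value of $c(\rho)$ on a smooth loop $S^1\to U(\C)$ is the parity of the integer $c_2(E)[N\times S^1]$.

On $N\times S^1$, the bundle $E$ has flat connections along the slices $N\times\{t\}$, depending smoothly on $t$. Extend them to a connection. Its curvature has the form $dt\wedge\alpha$, so the Chern--Weil form of $c_2$ is zero. The integer therefore vanishes.
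\end{proof}

\section{The square class of the torsion}\label{sec:main}
In this section we prove Theorem \ref{thm:main}. By Proposition \ref{prop:closed}, the square class of a manifold depends only on its boundary. We evaluate it on enough boundaries to reduce to a single universal case over $\C(q)$, which we settle by the substitutions $q\mapsto q^2$ and $q\mapsto1-q$.

\subsection{A group of tori}
Let $\A$ be the free abelian group on the isomorphism classes of oriented tori with an acyclic $G$-local system. Let $\kappa\colon\A\to H_2(G)$ send a torus to its class, and put $\B=\ker\kappa$. We write $\ol T$ for $T$ with the opposite orientation.

The oriented bordism group $\Omega_2(BG)$ equals $H_2(G)$. So for $z=\sum T_i-\sum T'_j\in\B$ there is a 3-manifold $N$ with a $G$-local system whose boundary is the union of the $T_i$ and the $\ol{T'_j}$. Put $r(z)=\RT(N)$.

\begin{lemma}\label{lem:r}
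The map $r\colon\B\to F^*/F^{*2}$ is a well-defined homomorphism, compatible with embeddings of fields. It satisfies $r(T+\ol T)=1$. If $g,h,h'\in G$ commute and $\Tr g\ne2$, then
\begin{equation}\label{eq:pants}
z=[g,h]+[g,h']-[g,hh']\in\B,\qquad r(z)=2-\Tr g.
\end{equation}
\end{lemma}

\begin{proof}
Two choices of $N$ glue to a closed manifold, so they have the same square class by \eqref{eq:glue} and Proposition \ref{prop:closed}. Adding a torus $T$ to both sums in $z$ amounts to adding $T\times[0,1]$ to $N$, and this product has torsion $1$. Thus $r$ is well defined and $r(T+\ol T)=1$. Disjoint unions show that $r$ is a homomorphism. For \eqref{eq:pants}, apply \eqref{eq:product} to a pair of pants $\Sigma$.
\end{proof}

Call a torus \emph{split} if its holonomy has a common eigenvector in $F^2$. Let $\Asp\subset\A$ be the subgroup generated by split tori. For a split torus $T$, let $m,\ell$ be the eigenvalues of a positive basis on such a vector, and put
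\[\theta(T)=\{-m,-\ell\}.\]
Another eigenvector replaces $(m,\ell)$ at most by $(m^{-1},\ell^{-1})$. Changes of positive basis are generated by $(m,\ell)\mapsto(\ell,m^{-1})$ and $(m,\ell)\mapsto(m\ell,\ell)$. None of these changes $\theta(T)$; for the last one, use $\{\ell,-\ell\}=1$. We obtain a homomorphism $\theta\colon\Asp\to K_2(F)$ with $\theta(\ol T)=\theta(T)^{-1}$.

Put $u(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$. If a split torus is not diagonalizable, its holonomy is conjugate into $\{\pm1\}\times u(F)$. Acyclicity makes the sign character non-trivial, so in a suitable basis the torus is $[-u(a),u(b)]$.

\begin{lemma}\label{lem:kappa}
One has $\kappa([-u(a),u(b)])=0$. For every split torus $T$, the image of $\kappa(T)$ in $K_2(F)$ is $\theta(T)^2$.
\end{lemma}

\begin{proof}
The group $H_2(\{\pm1\}\times u(F))=\bigwedge^2_\Z F$ is divisible, and conjugation by $D(2)$ acts on it as multiplication by $16$. Conjugation acts trivially on $H_2(G)$. So the image of this group in $H_2(G)$ is divisible and killed by $15$, hence zero.

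For such a torus we also have $\theta=\{1,-1\}=1$. For a diagonal torus, $\theta(T)^2=\{m,\ell\}^2$, and (K3) applies.
\end{proof}

\subsection{The defect}
For $z\in\B\cap\Asp$, define
\[\delta(z)=\{-1,r(z)\}\,\theta(z)^{-1}\in K_2(F).\]
This homomorphism is compatible with embeddings of fields, and $\delta(z)^2=1$ by Lemma \ref{lem:kappa}. Let $\N$ be its kernel. Then
\begin{equation}\label{eq:twice}
2(\B\cap\Asp)\subset\N\subset\B\cap\Asp .
\end{equation}
Our goal is to show that the second inclusion is an equality. Both $\kappa$ and $\delta$ are well defined modulo $\N$.

For $(m,\ell)\ne(1,1)$, let $\langle m,\ell\rangle$ be the class of $[D(m),D(\ell)]$ in $\Asp/\N$. Put $\langle1,1\rangle=0$.

\begin{lemma}\label{lem:wedge}
The rule $m\wedge\ell\mapsto\langle m,\ell\rangle$ defines a surjective homomorphism $\bigwedge^2F^*\to\Asp/\N$.
\end{lemma}

\begin{proof}
Clearly $T+\ol T\in\N$. We claim that the element $z$ of \eqref{eq:pants} lies in $\N$ when $g,h,h'$ have a common eigenvector. Let $m,\ell,\ell'$ be their eigenvalues. Then $r(z)=-(1-m)^2/m$, which is $-m$ modulo squares, and
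\[\theta(z)=\{-m,-\ell\}\{-m,-\ell'\}\{-m,-\ell\ell'\}^{-1}=\{-m,-1\}=\{-1,r(z)\}.\]
This proves the claim.

It follows that $\langle m,\ell\rangle=-\langle\ell,m\rangle$, and that $\langle m,\ell\rangle$ is additive in $\ell$ when $m\neq1$. In particular $\langle m,1\rangle=0$ for all $m$. Hence $\langle1,\ell\rangle=0$ for all $\ell$, and the symbol is additive in each variable without restriction. A change of basis gives $\langle m,m\rangle=\langle m,1\rangle=0$. So the homomorphism is well defined.

For surjectivity, consider a non-diagonalizable torus $[-u(a),u(b)]$. By the claim, it is congruent to $2[-u(a),u(b/2)]$ modulo $\N$. This lies in $\N$ by Lemma \ref{lem:kappa} and \eqref{eq:twice}.
\end{proof}

\begin{lemma}\label{lem:steinberg}
For every $a\in F\setminus\{0,1\}$, one has $\langle a,1-a\rangle=0$.
\end{lemma}

\begin{proof}
By (K4), the element $\Delta(a)=\delta(\langle a,1-a\rangle)$ is defined, and we must show that it is trivial. For $b\ne0,\pm1$, Lemma \ref{lem:wedge} gives
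\[\langle b^2,1-b^2\rangle=2\langle b,1-b\rangle+2\langle-b,1+b\rangle .\]
Together with antisymmetry and $\delta^2=1$, this yields
\begin{equation}\label{eq:functional}
\Delta(b^2)=1,\qquad\Delta(1-a)=\Delta(a).
\end{equation}
The first equation settles the case $a\in\C$. If $a\notin\C$, then $a$ is transcendental over $\C$. By compatibility with field embeddings, it remains to treat $F=\C(q)$ and $a=q$, with $q$ an indeterminate.

By (K2), $\Delta(q)=\{-1,f(q)\}$ for some rational function $f$. Apply the embeddings $q\mapsto q^2$ and $q\mapsto1-q$ of $\C(q)$ into itself. By \eqref{eq:functional},
\[\{-1,f(q^2)\}=1,\qquad\{-1,f(1-q)\}=\{-1,f(q)\}.\]
Now take tame symbols. The first equation shows that $f(q^2)$ has even order at every point. The squaring map of $\C^*$ is surjective and unramified, so $f$ has even order at every point of $\C^*$. The second equation gives $\ord_0f\equiv\ord_1f\equiv0\pmod2$. Thus $f$ is a square and $\Delta(q)=1$.
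\end{proof}

\begin{proposition}\label{prop:defect}
For every $z\in\B\cap\Asp$, one has $\{-1,r(z)\}=\theta(z)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:wedge}, the class of $z$ in $\Asp/\N$ is a sum $\sum\langle m_j,\ell_j\rangle$. Since $\kappa(z)=0$, (K3) gives $\prod\{m_j,\ell_j\}^2=1$. By (K2), there is $a\in F^*$ with
\[\prod\{m_j,\ell_j\}=\{-1,a\}=\{a,a\}.\]
By (K1), $\sum m_j\otimes\ell_j-a\otimes a$ is an integral combination of elements $b\otimes(1-b)$. Therefore $\sum m_j\wedge\ell_j$ is an integral combination of elements $b\wedge(1-b)$. Lemmas \ref{lem:wedge} and \ref{lem:steinberg} give $z\in\N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:torus}, the element $z=\sum T_i$ lies in $\B\cap\Asp$, and $r(z)$ is the class of $\tau$. Proposition \ref{prop:defect} gives the identity. The last assertion is (K2).
\end{proof}

\section{The multiplicities of the torsion function}\label{sec:mult}
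We now pass to valuations. The tame symbol handles split tori. The odd multiplicities in Theorem \ref{thm:parity} come from non-split tori, which need a further argument.

\subsection{A local formula}
Let $k\supset\C$ be algebraically closed, and let $F=k(\!(t)\!)$ with its valuation $v$. We attach an element $\varepsilon(T)\in k^*$ to each acyclic oriented torus $T$, with holonomy $\rho$.

If all traces lie in $k[\![t]\!]$, put
\[\varepsilon(T)=(-1)^{e},\qquad e=\min_{\gamma\in\pi_1T}v(2-\Tr\rho(\gamma)).\]
Otherwise some holonomy has two distinct eigenvalues in $F$, by Hensel's lemma, so $T$ is diagonalizable. In a suitable positive basis, $T=[D(m),D(\ell)]$ with $v(m)=0$ and $v(\ell)=\nu>0$. The residue $\xi$ of $m$ and the integer $\nu$ depend only on $T$, and we put
\[\varepsilon(T)=(-\xi)^\nu.\]

For every split torus we have
\begin{equation}\label{eq:tame}
\varepsilon(T)=\partial\theta(T).
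\end{equation}
In the second case, this is the definition of $\partial$. In the first case both sides are $1$, because the eigenvalues $\lambda$ are units and $2-\lambda-\lambda^{-1}=-(1-\lambda)^2/\lambda$ has even valuation when it is non-zero.

\begin{theorem}\label{thm:local}
For every acyclic representation $\rho\colon\pi_1M\to\SL_2k(\!(t)\!)$, with torsion $\tau$,
\[(-1)^{v(\tau)}=\prod_{i=1}^s\varepsilon(T_i).\]
\end{theorem}

\begin{proof}
Extend $\varepsilon$ to a homomorphism on $\A$. Let $\N_v$ be the subgroup of those $z\in\B$ with $(-1)^{v(r(z))}=\varepsilon(z)$. We must show that $\N_v=\B$. By Proposition \ref{prop:defect} and \eqref{eq:tame}, $\N_v$ contains $\B\cap\Asp$. So it suffices to show that each non-split torus $T$ is congruent modulo $\N_v$ to an element of $\Asp$.

\emph{Step 1: halving $T$.} The holonomy of $T$ lies in the norm-one group of a quadratic field $E\subset M_2(F)$, and $E\cong k(\!(\sqrt t)\!)$. This group is $\{\pm1\}\times U$, where $U=\exp(\sqrt t\,k[\![t]\!])$ is divisible. The valuation $v(2-\Tr g)$ is odd for $g\in U\setminus\{1\}$, and it is zero for $g\in-U$.

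Choose a positive basis of $\pi_1T$ whose second element has holonomy in $U$ and whose first element has non-trivial holonomy. Then $T=[g,h^2]$ with $g\ne1$ and $h\in U$. We have
\[\varepsilon([g,h])=\varepsilon([g,h^2])=(-1)^{v(2-\Tr g)},\]
since all three terms are $-1$ if $g\in U$, and $1$ if $g\in-U$. By \eqref{eq:pants}, it follows that $2[g,h]-T\in\N_v$.

\emph{Step 2: replacing $[g,h]$ by split tori.} The field $F$ is $C_1$, so $I^3(F)=0$, and (K3) identifies $H_2(G)$ with $K_2(F)$. Every element of $K_2(F)$ is a square, because $F^*/F^{*2}$ is generated by $t$ and $\{t,t\}=\{\sqrt{-1},t\}^2$. By (K3), there is therefore $S\in\Asp$ with $\kappa(S)=\kappa([g,h])$.

The elements $g$ and $h$ preserve a lattice, so this class comes from $K_2(k[\![t]\!])$. Lemma \ref{lem:kappa} and \eqref{eq:tame} give $\varepsilon(S)^2=\partial\kappa(S)=1$. Thus $z=[g,h]-S\in\B$ satisfies $\varepsilon(2z)=1$ and $r(2z)=1$, so $2z\in\N_v$. With Step 1, we obtain $T-2S\in\N_v$.
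\end{proof}

\subsection{Divisors and ideal points}\label{ss:div}
Let $C$ be a prime divisor on a normal variety birational to $X$. The completion of $\C(X)$ at $C$ is a Laurent series field over $\C(C)$. So there is an embedding $\C(X)\subset k(\!(t)\!)$, with $k$ an algebraic closure of $\C(C)$, for which $v$ restricts to $\ord_C$. The Brauer group of $k(\!(t)\!)$ is trivial, so there is a tautological representation $\rho_C$ over this field. Theorem \ref{thm:local} applied to $\rho_C$ computes the parity of $\ord_C\tau$, whether $C$ is finite or at infinity.

\begin{proof}[Proof of Theorem \ref{thm:parity}]
All trace functions are regular on the normalization of $X$. Hence $\varepsilon(T_i)=(-1)^{e_i(C)}$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
Take $C=P$. The boundary torus is $[D(m),D(\ell)]$ with $v(m)=0$ and $v(\ell)>0$. The first basis element is the slope with finite trace, and $v(\ell)$ is the smallest order of a pole of a peripheral trace. So $\varepsilon(T_1)=(-\xi)^\nu$, after possibly inverting $\xi$. Since this value is $\pm1$, the inversion does not matter.
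\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2bridge}]
It suffices to show that at each point of $X$ some peripheral trace differs from $2$. At an irreducible character where the meridian has trace $2$, the longitude has trace $-2$ by \cite[Theorem 2]{Ril}. At a reducible character of $X$, the square of a meridian eigenvalue is a root of the Alexander polynomial \cite[\S6]{CCGLS}, and $1$ is not such a root.
\end{proof}

\begin{example}
For the figure-eight knot, put $x=m+m^{-1}$. Then $\tau=2(1-x)$ and $\ell+\ell^{-1}=x^4-5x^2+2$; see \cite{Ben,CCGLS}. At both ideal points, $x$ has a simple pole, the slope is $\pm4$, and $\xi=\nu=1$. So $\tau$ has a simple pole, in agreement with Theorem \ref{thm:ideal}.

Theorem \ref{thm:main} gives $\{-m,-\ell\}=\{-1,1-x\}$. Twisting by the sign character gives $\{m,-\ell\}=\{-1,1+x\}$. Dividing these equations, we find that $\ell(x^2-1)$ must be a square. This is confirmed by the identity $(\ell+1)^2=\ell(x^2-1)(m-m^{-1})^2$.
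\end{example}

\section{$L$-functions of universal deformations}\label{sec:L}
In this section, $R$ is a commutative local ring with maximal ideal $\mathfrak m$ and residue field $\F$, and $2\in R^*$. Theorem \ref{thm:L} follows from a description of the whole twisted complex.

\begin{proposition}\label{prop:skew}
Under the hypotheses of Theorem \ref{thm:L}, the complex $C_*(M,\rho)$ is chain homotopy equivalent to a complex $R^n\xrightarrow{A}R^n$ in degrees $2$ and $1$. Here $n=\dim H_1(M,\ol\rho)$, and $A$ is alternating with entries in $\mathfrak m$.
\end{proposition}

\begin{proof}
Let $C^*=C^*(M,\partial M;\rho)$ be the simplicial cochain complex of an ordered triangulation, with differential $d$. By Poincar\'e--Lefschetz duality, $C_*(M,\rho)$ is chain homotopy equivalent to $C^{3-*}$.

The cup product, the determinant form on $R^2$ and the fundamental class define pairings $\beta_0\colon C^j\times C^{3-j}\to R$. The Leibniz rule gives $\beta_0(dx,y)=\beta_0(x,dy)$ for $x,y\in C^1$. Put
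\[\beta(x,y)=\tfrac12\bigl(\beta_0(x,y)-\beta_0(y,x)\bigr).\]
Then, for $x,y\in C^1$,
\begin{equation}\label{eq:skew}
\beta(x,dy)=\beta(dx,y)=-\beta(y,dx).
\end{equation}
The cup product of classes of degrees $1$ and $2$ is commutative, and the determinant form is alternating. So $\beta$ and $\beta_0$ induce the same pairing
\[H^1(M,\partial M;\ol\rho)\times H^2(M,\partial M;\ol\rho)\to\F.\]
By Lemma \ref{lem:torus}, $\ol\rho$ is acyclic on $\partial M$. Relative and absolute cohomology therefore agree, and this pairing is perfect. Since $\ol\rho$ is irreducible, the cohomology vanishes in degree $0$, and by duality in degree $3$.

As $R$ is local, $C^*$ is the direct sum of a contractible complex and a free complex $P^*$ whose differential vanishes modulo $\mathfrak m$. Then $P^j\otimes\F=H^j(M,\partial M;\ol\rho)$. Hence $P^*$ is concentrated in degrees $1$ and $2$, and both terms have rank $n$. The pairing $\beta\colon P^1\times P^2\to R$ is perfect, because it is so modulo $\mathfrak m$. In dual bases, \eqref{eq:skew} says that the matrix $A$ of $d\colon P^1\to P^2$ is skew-symmetric. Its diagonal vanishes because $2$ is invertible.
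\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
By Proposition \ref{prop:skew}, $H_1(M,\rho)=\operatorname{coker}A$. Its zeroth Fitting ideal is thus principal, generated by $\det A=\Pf(A)^2$.
\end{proof}

\section{The Whitehead links}\label{sec:W}
We compare our results with the computations of \cite{BTTU}, and then construct divisors of large multiplicity. As in that paper, $x$, $y$ and $z$ are the traces of the two standard meridians and of their product. We denote these meridians by $\mu_1$ and $\mu_2$.

\subsection{Odd-twisted Whitehead links}\label{ss:TW}
The holonomy of the first longitude of $W_{2n-1}$ is recorded in \cite[Subsection 4.5]{BTTU}, and the second longitude is described by symmetry.

On the geometric component, the first longitude has eigenvalue $(my-z)/(z-m^{-1}y)$, where $m$ is the eigenvalue of $\mu_1$. At $m=1$ this equals $-1$, unless $y=z$, in which case the character is reducible. So $e_1=e_2=0$ along every divisor that meets the irreducible characters, and Theorem \ref{thm:parity} forces even multiplicity.

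On the other components containing irreducible characters, the longitudes act trivially. Hence $e_1=\ord_C(2-x)$ and $e_2=\ord_C(2-y)$. If $\tau\neq0$ on such a component, Theorem \ref{thm:parity} forces odd multiplicity along the lines where $x=2$ or $y=2$. These are the simple zeros found in \cite{BTTU}.

\subsection{The Whitehead link}
We use the following facts from \cite[Section 3]{BTTU}. The irreducible characters of the Whitehead link $W$ lie on the irreducible surface
\[f=xyz^2-z(x^2+y^2+z^2)+xy+2z=0,\]
where $\tau=2(2+z-x-y)$. The elements $a=\mu_1\mu_2$ and $b=\mu_1^2\mu_2$ induce a surjection
\[\pi_1(S^3-W)\to\Gamma=\langle a,b\mid a^3=b^3=1\rangle.\]
The irreducible characters of $\Gamma$ form a dense open subset of the line $Y=\{x+y=1,\ z=-1\}$.

\begin{example}
In this case the square root in Theorem \ref{thm:L} can be written down. Division by $2+z-x-y$ gives
\[f=(x+y-1)^2(x-2)(y-2)+(2+z-x-y)\,h,\qquad h\in\Z[x,y,z],\]
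and on $Y$ we have $h=\partial_zf=-2$. Let $\ol\rho$ be absolutely irreducible and non-acyclic, in odd characteristic. If $\ol x=2$ or $\ol y=2$, the equation $\tau=0$ would make $\ol\rho$ reducible. So the character of $\ol\rho$ lies on $Y$, and $x-2$, $y-2$ and $h$ are units in the deformation ring. For the universal deformation we obtain
\[L_\rho\doteq\tau\doteq(x+y-1)^2,\]
independently of $\ol\rho$. This answers the question on $W$ in the last remark of \cite{BTTU}.
\end{example}

\subsection{Covers with large multiplicity}
\begin{proof}[Proof of Proposition \ref{prop:large}]
Write $d=2p+1$. Consider the 3-cycles $c_j=(2j-1,\,2j,\,2j+1)$ for $1\le j\le p$. Let $\Gamma$ act on $\{1,\dots,d\}$ by
\[a\mapsto\prod_{j\text{ odd}}c_j,\qquad b\mapsto\prod_{j\text{ even}}c_j.\]
Each of $ba$ and $ba^{-1}$ acts as a product in which every transposition $(i,i+1)$ occurs exactly once, and so acts as a $d$-cycle. In $\Gamma$, we have $\mu_1=ba^{-1}$, and $\mu_2=ab^{-1}a$ is conjugate to $(ba)^{-1}$. Both meridians therefore act transitively. The associated cover $M_d$ of the exterior of $W$ has two cusps, containing $\mu_1^d$ and $\mu_2^d$.

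Let $X$ be the closure of the image of $\{f=0\}$ under restriction to $X(M_d)$. It is a surface, since the traces of $\mu_1^d$ and $\mu_2^d$ are algebraically independent on it. Choose a lift of the hyperbolic holonomy of $W$ for which both meridians have trace $-2$. Its restriction lies on $X$ and is a smooth point of $X(M_d)$ of local dimension two \cite[Appendix B]{BP}. Hence $X$ is a geometric component.

As $d$ is odd, this restriction is acyclic on $\partial M_d$ by Lemma \ref{lem:torus}. For a lift of the holonomy, the cohomology of the manifold injects into that of its boundary \cite[Theorem 0.1]{MFP}. So the restriction is acyclic, and $\tau\ne0$ on $X$.

The traces of $\mu_1^d$ and $\mu_2^d$ are non-constant on $Y$, so the image of $Y$ in $X$ is a curve. Let $C$ be a prime divisor of the normalization lying over this curve. The representation $\rho_C$ of Subsection \ref{ss:div} has integral traces, so we may conjugate it into $\SL_2k[\![t]\!]$. Its reduction $\ol\rho$ has the character of the restriction of a generic representation $V$ on $Y$. That restriction is irreducible, because $Y$ contains a Fuchsian representation of $\Gamma$. So $\ol\rho$ is equivalent to it. Moreover, $\mu_1^d$ and $\mu_2^d$ have residual traces different from $2$. Proposition \ref{prop:skew} now gives
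\[\ord_C\tau=v(\det A)\ge\dim H_1(M_d,\ol\rho)=\dim H^1(M_d,\ol\rho).\]

Let $\Gamma_d\subset\Gamma$ be the stabilizer of a point, and put $V'=V\otimes k^d$. Inflation and Shapiro's lemma give
\[\dim H^1(M_d,\ol\rho)\ge\dim H^1(\Gamma_d,V)=\dim H^1(\Gamma,V').\]
By the Mayer--Vietoris sequence of the free product $\Gamma$, the last dimension is at least $\dim V'-\dim(V')^a-\dim(V')^b$. On $V$, both $a$ and $b$ have the primitive cube roots of unity as eigenvalues. So each 3-cycle contributes $2$ to the dimension of the corresponding fixed space, and fixed points contribute nothing. Therefore $\ord_C\tau\ge2d-2p=d+1$.
\end{proof}

\end{document}
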